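\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\def\al{\alpha}
\def\e{\varepsilon}
\def\si{\sigma}
\def\la{\lambda}
\def\ph{\varphi}
\DeclareMathOperator{\pb}{pb}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator*{\av}{av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

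\newcommand{\aveN}{\frac1N \sum_{n=1}^N}

\begin{document}
\title[Failure of the Blum--Eisenberg criterion]{Power bounded operators and the failure of the Blum--Eisenberg criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The averages $N^{-1}\sum_{n=1}^N T^{a_n}$ converge for all Hilbert space contractions $T$ as soon as they converge for all unimodular scalars. We show that this is false for power bounded Hilbert space operators. Weak convergence can fail with $\sup_n\|T^n\|$ arbitrarily close to $1$, along a sequence of almost linear growth which satisfies the pointwise ergodic theorem in every $L^p$, $p>1$. Moreover, a good and a bad sequence can have normalized exponential sums whose difference tends to zero uniformly on the unit circle. Counterexamples also occur among the sequences $n^2+h_n$ with $h_n$ of arbitrarily slow growth.
\end{abstract}

\maketitle

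\section{Introduction}

Let $T$ be a power bounded operator on a complex Hilbert space. The mean ergodic theorem says that the arithmetic means of its powers converge strongly to a projection onto the fixed space of $T$. A basic problem is to decide for which strictly increasing sequences $(a_n)$ of positive integers the averages
\begin{equation}\label{eq:ave}
\aveN T^{a_n}
\end{equation}
converge as well. For contractions there is a complete answer, which goes back to Blum and Eisenberg \cite{BE}, see also \cite{LOT}. We write $\TT$ for the unit circle.

\begin{theorem}\label{thm:BE}
The averages \eqref{eq:ave} converge strongly for every Hilbert space contraction $T$ if and only if $\aveN\la^{a_n}$ converges for every $\la\in\TT$.
\end{theorem}

\noindent In particular, the theorem applies to \emph{ergodic} sequences, i.e., those for which the scalar averages tend to $0$ for all $\la\in\TT\setminus\{1\}$.

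The proof uses unitary dilations. These are not available for power bounded operators, which need not be similar to contractions \cite{Fo}, or even polynomially bounded \cite{Le}. Nevertheless, ter Elst and M\"uller \cite{tEM} obtained the convergence of \eqref{eq:ave} for all power bounded Hilbert space operators along polynomial sequences. Eisner and M\"uller \cite{EM} treated operators without unimodular eigenvalues along a large class of sequences $[f(n)]+h_n$, where $f$ is smooth and of at most polynomial growth and $(h_n)$ is bounded. These results raise the question whether Theorem \ref{thm:BE} itself remains true for power bounded operators.

Two known examples come close to this question. Berend, Lin, Rosenblatt and Tempelman \cite{BLRT} showed that convergence for Hilbert space contractions does not imply convergence for weakly almost periodic operators on Banach spaces. M\"uller and Tomilov \cite{MT} found a power bounded Hilbert space operator without the Blum--Hanson property. The powers of such an operator converge weakly, and hence so do all the averages \eqref{eq:ave}.

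We answer the question in the negative. Given $M>1$ and $\omega_n\to\infty$, we construct an ergodic sequence with $a_n\le n\omega_n$ for large $n$, and a Hilbert space operator with $\sup_n\|T^n\|\le M$, such that the averages \eqref{eq:ave} do not converge even weakly, see Theorem \ref{thm:main}. The same sequence is good for the pointwise ergodic theorem in $L^p$, $p>1$. In addition, there is a sequence $(a_n')$ which is good for \emph{all} power bounded Hilbert space operators and satisfies
$$
\lim_{N\to\infty}\ \sup_{\la\in\TT}\Bigl|\aveN\la^{a_n}-\aveN\la^{a'_n}\Bigr|=0 .
$$
So the good sequences cannot be described by any condition on the scalar averages which ignores errors tending uniformly to zero. It also follows that a matrix coefficient of a power bounded Hilbert space operator need not be a uniform limit of Fourier--Stieltjes transforms, see Corollary \ref{cor:eberlein}. Finally, the boundedness of $(h_n)$ in \cite{EM} cannot be relaxed to any rate of growth, even for ergodic sequences, see Theorem \ref{thm:pert}.

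Our main tool is Theorem \ref{thm:interp}. It produces one power bounded operator which imitates given operators on widely separated intervals of time, provided that they are asymptotically dominated by a measure with a strong form of the Rajchman property. In Section \ref{sec:thin} we show that the support of such a measure can generate a subgroup of Lebesgue measure zero. This leaves room for weights which correlate with the operator on each of the intervals, but asymptotically with no fixed character.

The passage from multiplier norms to operators is due to Pisier \cite{P1,P2}, building on Peller \cite{Pe}. Placing perturbations at lacunary times is the idea of Foguel's example, and related multipliers of $H^1$ were studied by Rzeszut and Wojciechowski \cite{RW}. Theorem \ref{thm:thin} is in the spirit of Rudin's Rajchman measure on an independent set \cite{R}. Weights are turned into sequences by random selection, as in \cite{Bou}.

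\medskip

Neither of the two quantitative bounds above can be improved. The case $M=1$ is Theorem \ref{thm:BE}. Suppose next that $a_n=O(n)$. By the Jacobs--Glicksberg--deLeeuw decomposition and a theorem of Jones and Lin \cite{JL}, see \cite[Thms.~I.1.5 and II.4.8, Rem.~II.4.5]{E}, the space is the direct sum of the closed span of the unimodular eigenvectors of $T$ and a subspace whose elements $x$ satisfy $\sup_{\|y\|\le1}\aveN|\langle T^nx,y\rangle|\to0$. On the first summand the scalar condition gives the convergence of \eqref{eq:ave}, and on the second one the averages tend to $0$. Thus the criterion does extend to power bounded operators for sequences of linear growth.

\section{Gluing power bounded operators}\label{sec:glue}

Let $\NN_0=\NN\cup\{0\}$ and $\pb(T)=\sup_{n\ge0}\|T^n\|$. Intervals with integer endpoints are sets of integers, and $\one[\,\cdot\,]$ is the indicator of a condition. For a measure $\mu$ on $\TT$ put $\hat\mu(n)=\int z^n\,d\mu(z)$, $n\in\NN_0$. Convergence of measures is weak$^*$ convergence, and $\mu_0$ is the normalized Lebesgue measure.

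\begin{definition}
For $F:\NN_0^m\to\CC$ let $\|F\|_m$ be the infimum of $\prod_{v=1}^m\sup_n\|\xi_v(n)\|$ over all factorizations
$$
F(n_1,\dots,n_m)=\xi_1(n_1)\xi_2(n_2)\cdots\xi_m(n_m),
$$
where $\xi_v(n):H_v\to H_{v-1}$ are operators between Hilbert spaces and $H_0=H_m=\CC$. For $\ph:\NN_0\to\CC$ let $\|\ph\|_m$ be the norm of the function $\ph(n_1+\dots+n_m)$.
\end{definition}

These are the norms of Pisier's spaces $M_m$, see \cite{P1}. Direct sums and tensor products show that $\|\cdot\|_m$ is countably subadditive and submultiplicative. It dominates the supremum norm, it is at most $1$ on products $f_1(n_1)\cdots f_m(n_m)$ with $|f_v|\le1$, and it does not increase when dummy variables are inserted. Moreover, $\|\ph(\cdot+1)\|_m\le\|\ph\|_m\le\|\ph\|_{m+1}$. If $\ph(n)=\langle T^nx,y\rangle$, then $\|\ph\|_m\le\pb(T)^m\|x\|\|y\|$. In particular, $\|\hat\mu\|_m\le\|\mu\|$ and $\|\ph\|_m\le\sum_n|\ph(n)|$.

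The following converse is due to Pisier, see \cite[\S1]{P1} and \cite[\S2]{P2}. We include the proof of the form that we need.

\begin{theorem}[Pisier]\label{thm:pisier}
Let $M>1$ and let $\ph:\NN_0\to\CC$ satisfy
$$
S:=|\ph(0)|+\sum_{m\ge1}M^{-m}\|\ph\|_m<\infty .
$$
Then $\ph(n)=\langle T^nx,y\rangle$ for a Hilbert space operator $T$ with $\pb(T)\le M$, where $\|x\|\|y\|\le S$, the vector $x$ is cyclic for $T$, and $y$ is cyclic for $T^*$.
\end{theorem}

\begin{proof}
Norm the polynomials in non-commuting variables $X_1,X_2,\dots$ by taking the supremum over all substitutions of Hilbert space contractions. The completion $\mathfrak A$ is a unital operator algebra. Define a linear functional by $\Lambda(1)=\ph(0)$ and
$$
\Lambda(X_{n_1}\cdots X_{n_m})=M^{-m}\ph(n_1+\dots+n_m).
$$
Given contractions $\xi_v(n):H_v\to H_{v-1}$, substitute for $X_n$ the operator on $H_0\oplus\dots\oplus H_m$ which acts on $H_v$ as $\xi_v(n)$ for $v\ge1$ and vanishes on $H_0$. The corner from $H_m$ to $H_0$ of a monomial is $\xi_1(n_1)\cdots\xi_m(n_m)$ in degree $m$, and zero in other degrees. Hence the part of $\Lambda$ of degree $m$ has norm at most $M^{-m}\|\ph\|_m$, and $\|\Lambda\|\le S$.

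The functional $\Lambda$ vanishes on the closed ideal $\mathfrak I$ generated by the elements $MX_kX_n-X_{k+n}$. A quotient of a unital operator algebra by a proper closed ideal is isometrically isomorphic to a unital operator algebra (Cole's lemma, see \cite{BRS}). Extend $\Lambda$ from $\mathfrak A/\mathfrak I$ to a containing $C^*$-algebra by the Hahn--Banach theorem. Then $\Lambda=\langle\pi(\cdot)x,y\rangle$ for a unital $*$-representation $\pi$, with $\|x\|\|y\|\le S$. The operator $T=\pi(MX_1)$ satisfies $T^n=\pi(MX_n)$ for $n\ge1$, so $\pb(T)\le M$ and $\langle T^nx,y\rangle=\ph(n)$. Finally, restrict $T$ to the closed span of the orbit of $x$, and then compress it to the closed span of the orbit of the projection of $y$ under the adjoint.
\end{proof}

\begin{definition}
A function $\ph:\NN_0\to\CC$ is \emph{completely null} if $\lim_{A\to\infty}\|\ph(\cdot+A)\|_m=0$ for every $m$. A measure $\mu$ is \emph{completely Rajchman} if $\hat\mu$ is completely null. Denote by $\cR$ the set of completely Rajchman probability measures on $\TT$.
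\end{definition}

The completely null functions form a shift invariant linear space which contains $\ell^1$. If $\ph$ can be approximated by completely null functions in each of the norms $\|\cdot\|_m$, then $\ph$ is completely null. Clearly $\mu_0\in\cR$. Let $\si\in\cR$. Then $\si$ has no atoms by Wiener's lemma. Also, $g\si$ is completely Rajchman for every trigonometric polynomial $g$, and hence for every $g\in L^1(\si)$. By shifting the $v$-th factor of a factorization we get
\begin{equation}\label{eq:tail}
\bigl\|\one[n_v\ge A]\,\ph(n_1+\dots+n_m)\bigr\|_m\le\|\ph(\cdot+A)\|_m .
\end{equation}

\begin{definition}
Let $T_k$ be operators on Hilbert spaces $H_k$ and let $x_k,y_k\in H_k$. The sequence $(T_k,x_k,y_k)$ is \emph{dominated} by a probability measure $\si$ if, for every polynomial $p$,
$$
\limsup_{k\to\infty}\|p(T_k)x_k\|\le\|p\|_{L^2(\si)},\qquad
\limsup_{k\to\infty}\|p(T_k)^*y_k\|\le\|p\|_{L^2(\si)}.
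$$
\end{definition}

\begin{example}\label{ex:measures}
Let $\al_k\to\si$ be probability measures, let $T_k$ be the multiplication by $z$ on $L^2(\al_k)$ and let $x_k=y_k=1$. This sequence is dominated by $\si$, and $\langle T_k^nx_k,y_k\rangle=\hat\al_k(n)$.
\end{example}

\begin{proposition}\label{prop:glue}
Let $(T_k,x_k,y_k)$ be dominated by $\si\in\cR$, with $\pb(T_k)\le M$ for some $M\ge1$. Suppose that the functions $\psi_k(n)=\langle T_k^nx_k,y_k\rangle$ are completely null and tend to $0$ pointwise as $k\to\infty$. Let $I_k\subset\NN$ be finite sets with $\min I_k\to\infty$. Then, after passing to a subsequence and renumbering, there are integers $1=A_0<A_1<\cdots$ such that:
\begin{itemize}
\item[(i)] $I_k\subset[A_{k-1},A_k)$;
\item[(ii)] $|\psi_k(n)|\le2^{-k}$ whenever $n\le kA_{k-1}$ or $n\ge A_k$;
\item[(iii)] $\bigl\|\sum_{k\in J}\psi_k\bigr\|_m\le11m^4M^m$ for all $m\in\NN$ and $J\subset\NN$.
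\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $A_{k-1}$ has been chosen and put $D=kA_{k-1}$. Since $\si$ has infinite support, $\|\cdot\|_{L^2(\si)}$ is a norm on the finite-dimensional space of polynomials of degree at most $D$. The seminorms in the definition of domination are equicontinuous on this space. So, taking the $k$-th member of the subsequence far enough, we have $\min I_k\ge A_{k-1}$ and
\begin{align}
\|p(T_k)x_k\|,\ \|p(T_k)^*y_k\|&\le2\|p\|_{L^2(\si)}\qquad(\deg p\le D),\label{eq:dom}\\
|\psi_k(n)|&\le2^{-k}A_{k-1}^{-k}\qquad(n\le D).\label{eq:early}
\end{align}
Let $P_k$ be the orthogonal projection of $L^2(\si)$ onto these polynomials. Define operators $X_k:L^2(\si)\to H_k$ and $Y_k:H_k\to L^2(\si)$ by
$$
X_kf=(P_kf)(T_k)x_k,\qquad \int f\cdot Y_kh\,d\si=\bigl\langle(P_kf)(T_k)h,y_k\bigr\rangle\qquad(f\in L^2(\si),\ h\in H_k).
$$
Both have norm at most $2$ by \eqref{eq:dom}. For $1\le s\le t\le m$ and $\bn=(n_1,\dots,n_m)$ write
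$$
a=\sum_{v<s}n_v,\qquad b=\sum_{s\le v\le t}n_v,\qquad c=\sum_{v>t}n_v,
$$
and put
$$
G_k^{s,t}(\bn)=\int z^a\cdot Y_kT_k^bX_kz^c\,d\si,\qquad \Psi_k(\bn)=\psi_k(n_1+\dots+n_m).
$$
If $a,c\le D$, then $G_k^{s,t}(\bn)=\Psi_k(\bn)$. In particular, $G_k^{1,m}=\Psi_k$.

Write $P_kz^n=\sum_{i=0}^Du_i(n)z^i$. Each $u_i$ is of the form $\widehat{g_i\si}$ with $g_i\in L^2(\si)$, so it is completely null. We have
$$
G_k^{s,t}(\bn)=\sum_{i,i'=0}^Du_i(a)\,\psi_k(i+b+i')\,u_{i'}(c),
$$
and all the factors have finite norm. Applying \eqref{eq:tail} to the factor containing $n_v$, we see that $\|\one[n_v\ge A]G_k^{s,t}\|_m\to0$ as $A\to\infty$, for every $v$. Note that $\one[\max\bn\ge A]=\sum_v\one[n_v\ge A]\prod_{w<v}\one[n_w<A]$. Hence we can choose $A_k>\max I_k$ such that
\begin{equation}\label{eq:late}
\bigl\|\one[\max\bn\ge A_k]\,G_k^{s,t}\bigr\|_m\le2^{-k}\qquad(1\le s\le t\le m\le k).
\end{equation}
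This completes the construction. Property (i) is clear, and (ii) follows from \eqref{eq:early} and from \eqref{eq:late} with $m=1$.

To prove (iii), fix $m$ and $J$ and let $J'=\{k\in J:k\ge m\}$. Define the level of an integer by $\lev n=k$ for $n\in[A_{k-1},A_k)$ and $\lev0=0$. Let $\chi_k^{s,t}(\bn)$ be the indicator of the condition that $s$ is the first and $t$ the last index $v$ with $\lev n_v=k$. It is a product of indicators of single variables, so $\|\chi_k^{s,t}\|_m\le1$.

\medskip
\noindent{\bf Claim 1.} If $k\ge m$, then $\bigl\|\Psi_k-\sum_{s\le t}\chi_k^{s,t}G_k^{s,t}\bigr\|_m\le(m^2+2)2^{-k}$.
\smallskip

We split the difference into three parts according to the value of $\max\bn$. If $\max\bn<A_{k-1}$, then all $\chi_k^{s,t}$ vanish. There are at most $A_{k-1}^k$ such points, so this part has norm at most $2^{-k}$ by \eqref{eq:early}. If $A_{k-1}\le\max\bn<A_k$, then exactly one $\chi_k^{s,t}(\bn)$ equals $1$. For this pair $a,c\le mA_{k-1}\le kA_{k-1}$, so the difference is zero. The part where $\max\bn\ge A_k$ has norm at most $(m^2+1)2^{-k}$ by \eqref{eq:late}.

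\medskip
\noindent{\bf Claim 2.} For fixed $s\le t$ we have $\bigl\|\sum_{k\in J'}\chi_k^{s,t}G_k^{s,t}\bigr\|_m\le4m^2M^m$.
\smallskip

The sum is the product of the three functions
\begin{gather*}
\Gamma=\sum_{k\in J'}\one[\lev n_s=\lev n_t=k]\,G_k^{s,t},\\
\Theta_-=\prod_{v<s}\one[\lev n_v\ne\lev n_s],\qquad \Theta_+=\prod_{v>t}\one[\lev n_v\ne\lev n_t].
\end{gather*}
Let $V=\bigoplus_kT_k$ and let $U$ be the multiplication by $z$ on $L^2(\si)$. If $\lev n=k\in J'$, let $X(n)$ be $X_k$ followed by the inclusion of $H_k$ in $\bigoplus_iH_i$, and let $Y(n)$ be the projection onto $H_k$ followed by $Y_k$. For the other $n$ put $X(n)=0$ and $Y(n)=0$. Then
$$
\Gamma(\bn)=\bigl\langle U^{n_1}\cdots U^{n_{s-1}}\,Y(n_s)V^{n_s}\cdots V^{n_t}X(n_t)\,U^{n_{t+1}}\cdots U^{n_m}1,\,1\bigr\rangle,
$$
and so $\|\Gamma\|_m\le4M^m$. Next, let $(e_k)$ be the standard basis of $\ell^2(\NN_0)$ and let $\Pi(n)$ be the orthogonal projection onto $e_{\lev n}^\perp$. Considering the first index $w>t$ with $\lev n_w=\lev n_t$, we obtain
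$$
\Theta_+(\bn)=1-\sum_{w>t}\bigl\langle\Pi(n_{t+1})\cdots\Pi(n_{w-1})e_{\lev n_w},\,e_{\lev n_t}\bigr\rangle .
$$
Thus $\|\Theta_+\|_m\le m$. In the same way $\|\Theta_-\|_m\le m$, which proves the claim.
\medskip

Each of the terms with $k<m$ satisfies $\|\psi_k\|_m\le4M^m$ by \eqref{eq:dom} with $p=1$. Summing up,
$$
\Bigl\|\sum_{k\in J}\psi_k\Bigr\|_m\le4mM^m+(m^2+2)+4m^4M^m\le11m^4M^m. \qedhere
$$
\end{proof}

\begin{theorem}[Interpolation by a single operator]\label{thm:interp}
Let $1\le M_0<M$. There is a constant $C=C(M_0,M)$ with the following property. Let $(T_k,x_k,y_k)$ be dominated by some $\si\in\cR$, let $\pb(T_k)\le M_0$, and let $I_k\subset\NN$ be finite sets with $\min I_k\to\infty$. Then there are an operator $T$ on a separable Hilbert space, vectors $x,y$ of norm at most $C$ and an infinite set $\cK\subset\NN$ such that $\pb(T)\le M$, $T$ has no unimodular eigenvalues, and
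\begin{equation}\label{eq:interp}
\lim_{k\to\infty,\,k\in\cK}\ \max_{n\in I_k}\bigl|\langle T^nx,y\rangle-\langle T_k^nx_k,y_k\rangle\bigr|=0.
\end{equation}
\end{theorem}

\begin{proof}
Choose real numbers $0<r_k,s_k<1$, both tending to $1$, with $r_k^{\max I_k}\to1$ and $s_k^{\min I_k}\to0$. The triples
$$
\bigl(r_kT_k\oplus s_kT_k,\ 2^{-1/2}(x_k,x_k),\ 2^{-1/2}(y_k,-y_k)\bigr)
$$
are again dominated by $\si$. Their coefficients $\psi_k(n)=\frac12(r_k^n-s_k^n)\langle T_k^nx_k,y_k\rangle$ belong to $\ell^1$ and tend to $0$ pointwise. Pass to the subsequence given by Proposition \ref{prop:glue}, whose original indices form the set $\cK$, and put $\ph=2\sum_k\psi_k$. Then $\|\ph\|_m\le22m^4M_0^m$. Theorem \ref{thm:pisier} gives $\ph(n)=\langle T^nx,y\rangle$ with $\pb(T)\le M$ and, after rescaling, $\|x\|,\|y\|\le C(M_0,M)$.

On $I_k$ we have $|\psi_i|\le2^{-i}$ for all $i\ne k$. Since every $\psi_i$ vanishes at infinity, $\max_{I_k}\sum_{i\ne k}|\psi_i|\to0$, and \eqref{eq:interp} follows. On $[A_k,2A_k)$ we have $|\psi_i|\le2^{-i}$ for all $i$, so the maximum of $|\ph|$ on this interval tends to $0$. Let $\la\in\TT$ and let $P$ be the mean ergodic projection of $\bar\la T$. Then
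$$
\langle Px,y\rangle=\lim_{k\to\infty}\frac1{A_k}\sum_{A_k\le n<2A_k}\bar\la^n\ph(n)=0 .
$$
Hence $\langle PT^nx,T^{*n'}y\rangle=0$ for all $n,n'\ge0$, and $P=0$ by cyclicity. So $\la$ is not an eigenvalue of $T$.
\end{proof}

\begin{corollary}\label{cor:mazur}
Let $\si,\nu_1,\nu_2,\ldots\in\cR$ and $\nu_k\to\si$. For all $m\in\NN$ and $\e>0$ there is a finite convex combination $\nu$ of the $\nu_k$ with $\|\hat\nu-\hat\si\|_m\le\e$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:glue} to the multiplication by $z$ on $L^2(\nu_k)\oplus L^2(\si)$, the vectors $2^{-1/2}(1,\pm1)$ and $I_k=\{k\}$. Here $\psi_k=\frac12(\hat\nu_k-\hat\si)$. The arithmetic mean $\nu$ of the first $K$ measures of the subsequence satisfies $\|\hat\nu-\hat\si\|_m\le22m^4/K$.
\end{proof}

\section{Thin measures and Riesz products}\label{sec:thin}

For a compact set $E\subset\TT$ let $E^{(r)}$ be the set of products of at most $r$ elements of $E\cup E^{-1}$, so that $E^{(0)}=\{1\}$. These sets are compact, and their union is the group generated by $E$.

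\begin{lemma}\label{lem:limit}
Let $\si_0,\si_1,\ldots\in\cR$ have decreasing supports and let $\|\hat\si_i-\hat\si_{i-1}\|_{m+i}\le2^{-i}\e$ for all $i\ge1$. Then $(\si_i)$ converges to a measure $\si'\in\cR$ carried by the intersection of the supports, and $\|\hat\si'-\hat\si_0\|_m\le\e$.
\end{lemma}

\begin{proof}
The Fourier coefficients converge, so the limit $\si'$ exists. By countable subadditivity, $\|\hat\si'-\hat\si_i\|_{m+i}\le2^{-i}\e$ for all $i\ge0$. In particular, $\hat\si'$ is completely null.
\end{proof}

\begin{lemma}\label{lem:step}
Let $r,m\in\NN$ and $\e>0$. Let the support $E$ of $\si\in\cR$ satisfy $\mu_0(E^{(r-1)})=0$. Then there is $\si'\in\cR$ with $\|\hat\si'-\hat\si\|_m\le\e$ whose support $K$ satisfies $K\subset E$ and $\mu_0(K^{(r)})=0$.
\end{lemma}

\begin{proof}
It is enough to achieve $\mu_0(K^{(r)})\le\e$. Indeed, the hypothesis passes to subsets of $E$, so we can then iterate with the parameters $m+i$ and $2^{-i}\e$ and use Lemma \ref{lem:limit}.

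Approximate $\si$ by probability measures carried by finite sets $F_k\subset E$. The set $F_k^{(1)}\cdot E^{(r-1)}$ is compact and null. So there are positive $\delta_k\to0$ such that its closed $\delta_k$-neighbourhood $V_k$ has measure at most $2^{-k}\e$. In the $k$-th approximating measure replace the point mass at each $t\in F_k$ by the normalized restriction of $\si$ to $\{z:|z-t|\le\delta_k\}$. The resulting measures $\nu_k$ are absolutely continuous with respect to $\si$, hence belong to $\cR$, and $\nu_k\to\si$.

Let $\si'$ be the convex combination given by Corollary \ref{cor:mazur} and let $K\subset E$ be its support. Consider a product $z_1^{\pm1}\cdots z_l^{\pm1}$ with $1\le l\le r$ and $z_i\in K$. The point $z_1$ is within $\delta_k$ of $F_k$ for some $k$, and the product of the other factors lies in $E^{(r-1)}$. Thus $K^{(r)}\subset\bigcup_kV_k$, and $\mu_0(K^{(r)})\le\e$.
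\end{proof}

\begin{theorem}[A thin completely Rajchman measure]\label{thm:thin}
There is $\si\in\cR$ whose support $E$ lies in $\{z\in\TT:\RRe z>1/2\}$ and generates a subgroup of Lebesgue measure zero.
\end{theorem}

\begin{proof}
Let $\si_0$ be the normalized Lebesgue measure on a short arc around $1$. For $r=1,2,\dots$ obtain $\si_r$ from $\si_{r-1}$ by Lemma \ref{lem:step} with $m=r+1$ and $\e=2^{-r}$. The limit given by Lemma \ref{lem:limit} satisfies $\mu_0(E^{(r)})=0$ for all $r$.
\end{proof}

We fix this measure $\si$ for the rest of the paper. Write $\av_{n\in I}$ for the arithmetic mean over a finite set $I$.

\begin{proposition}\label{prop:riesz}
There are finite sets $F_k\subset\{z\in\TT:\RRe z>1/2\}$, probability measures $\al_k$ on $F_k$ with $\al_k\to\si$, positive integers $\ell_k$ with $\ell_{k+1}>2\ell_k$, and functions $W_k\ge0$ on $\TT$ with
\begin{equation}\label{eq:W}
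W_k(1)\le2^{-k},\qquad\sum_{k=1}^\infty W_k(\la)\le3\quad(\la\in\TT),
\end{equation}
such that the following holds. For every $\theta\in\TT^{F_k}$ and every interval $I$ with $\card I\ge\ell_k$, the Riesz product
$R_{k,\theta}(n)=\prod_{t\in F_k}\bigl(1+\RRe(\theta_tt^n)\bigr)$ satisfies
\begin{align}
\Bigl|\av_{n\in I}\,(R_{k,\theta}(n)-1)\la^n\Bigr|&\le W_k(\la)\qquad(\la\in\TT),\label{eq:R1}\\
\Bigl|\av_{n\in I}\,(R_{k,\theta}(n)-1)\theta_tt^n-\frac12\Bigr|&\le2^{-k}\qquad(t\in F_k).\label{eq:R2}
\end{align}
\end{proposition}

\begin{proof}
Let $G$ be the null group generated by $E$. Together with the required objects we construct compact sets $V_k\subset\TT$ with $V_k\cap E^{(k)}=\emptyset$. Suppose this has been done for all indices $i<k$.

Take a finitely supported probability measure on $E$ within distance $1/k$ of $\si$, in a fixed metric for the weak$^*$ topology. For almost every tuple $(t_1,\dots,t_d)\in\TT^d$, no product $t_1^{c_1}\cdots t_d^{c_d}$ with integer exponents, not all zero, belongs to $G$. Moving the atoms slightly, we get a measure $\al_k$ within $2/k$ of $\si$ whose support $F_k\subset\{\RRe z>1/2\}$ has this property. If the move is small enough, then also $F_k^{(i)}\cap V_i=\emptyset$ for all $i<k$.

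For non-zero $\eta\in\{-1,0,1\}^{F_k}$ put $|\eta|=\sum_t|\eta_t|$ and $z_\eta=\prod_tt^{\eta_t}$. These points are distinct and lie outside $G$, and
\begin{equation}\label{eq:expand}
R_{k,\theta}(n)-1=\sum_{\eta\ne0}2^{-|\eta|}\Bigl(\prod_t\theta_t^{\eta_t}\Bigr)z_\eta^n .
\end{equation}
Choose pairwise disjoint closed arcs $V_{k,\eta}$ centred at $\bar z_\eta$ which miss $E^{(k)}$, and which miss $V_i$ whenever $|\eta|\le i<k$. Let $V_k$ be their union and put
$$
W_k(\la)=2^{-k}+\sum_{\eta\ne0}2^{-|\eta|}\,\one[\la\in V_{k,\eta}].
$$
For $z\in\TT\setminus\{1\}$ we have $|\av_{n\in I}z^n|\le2/(|1-z|\card I)$. So \eqref{eq:R1} follows from \eqref{eq:expand} if $\ell_k$ is large enough. The same is true for \eqref{eq:R2}, since exactly one $\eta$ satisfies $z_\eta t=1$, and its contribution is $1/2$.

Since $1\in E^{(k)}$, we have $W_k(1)=2^{-k}$. Let $\la\in\TT$ and let $k_1<k_2<\cdots$ be the indices $k$, if any, with $\la\in V_k$. If $\la\in V_{k_{l+1},\eta}$, then this arc meets $V_{k_l}$, and so $|\eta|>k_l$. Hence
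$$
\sum_kW_k(\la)\le\sum_k2^{-k}+\frac12+\sum_l2^{-k_l}\le3. \qedhere
$$
\end{proof}

Since $R_{k,\theta}\ge0$, inequality \eqref{eq:R1} with $\la=1$ also gives
\begin{equation}\label{eq:R3}
\av_{n\in I}|R_{k,\theta}(n)-1|\le3\qquad(\card I\ge\ell_k).
\end{equation}

\section{Divergent averages on Hilbert spaces}\label{sec:main}

For a polynomial $p(z)=\sum c_nz^n$ and a bounded sequence $\ph$ write $\|p\|_\infty=\max_\TT|p|$ and $(p,\ph)=\sum c_n\ph(n)$. We use the following standard estimate of Salem--Zygmund type.

\begin{lemma}\label{lem:random}
Let $Z_1,Z_2,\dots$ be independent random polynomials with values in $\{0,z,z^2,\dots\}$. Let $d_N\ge N$ be integers with $\deg Z_n\le d_N$ for $n\le N$, and let $\ph$ be bounded. Then, almost surely, $S_N=\sum_{n=1}^N(Z_n-\EE Z_n)$ satisfies
$$
\|S_N\|_\infty+|(S_N,\ph)|=O\bigl(\sqrt{N\log d_N}\bigr).
$$
\end{lemma}

\begin{proof}
By Bernstein's inequality, $\|S_N\|_\infty$ is at most twice the maximum of $|S_N|$ over the roots of unity of order $8d_N$. These $8d_N$ values, as well as $(S_N,\ph)$, are sums of $N$ independent, centred, uniformly bounded random variables. By Hoeffding's inequality, for a large constant $c$ the probability that one of them exceeds $c\sqrt{N\log d_N}$ in modulus is $O(d_N^{-2})$. Now apply the Borel--Cantelli lemma.
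\end{proof}

\begin{theorem}[Failure of the Blum--Eisenberg criterion]\label{thm:main}
Let $M>1$ and $\omega_n\to\infty$. There are strictly increasing sequences $(a_n)$, $(a_n')$ of positive integers, with $a_n\le n\omega_n$ for all large $n$, such that the following assertions hold.
\begin{itemize}
\item[(i)] $\aveN\la^{a_n}\to0$ uniformly on compact subsets of $\TT\setminus\{1\}$.
\item[(ii)] There is an operator $T$ on a separable Hilbert space, with $\pb(T)\le M$ and without unimodular eigenvalues, such that $\aveN T^{a_n}$ does not converge in the weak operator topology.
\item[(iii)] $\sup_{\la\in\TT}\bigl|\aveN(\la^{a_n}-\la^{a_n'})\bigr|\to0$, and $\aveN S^{a_n'}$ converges strongly to the mean ergodic projection for every power bounded Hilbert space operator $S$.
\item[(iv)] For every measure preserving transformation $\tau$ of a probability space and every $f\in L^p$, $p>1$, the averages $\aveN f\circ\tau^{a_n}$ converge almost everywhere to the same limit as the Birkhoff averages.
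\end{itemize}
\end{theorem}

\begin{proof}
We use Theorem \ref{thm:interp} twice. First, with pieces of $\si$, it gives operators which correlate with $2^j$ of the Riesz products. We then slow these operators down and glue them together over $\mu_0$. Fix $1<M_0<M$ and let $C=C(1,M_0)$.

\medskip
\noindent{\bf Step 1. The blocks.}
Fix $j\in\NN$. Below $\zeta$ runs through the roots of unity $\zeta^{2^j}=1$, and the dependence on $j$ of the objects indexed by $\zeta$ is suppressed. Since $\si$ has no atoms, we can partition $\TT$ into $2^j$ arcs $J_\zeta$ with $\si(J_\zeta)=2^{-j}$. The normalized restrictions $\al_{k,\zeta}$ of $\al_k$ to $J_\zeta$ are defined for large $k$ and converge to $2^j\si|_{J_\zeta}\in\cR$.

For each $\zeta$ in turn apply Theorem \ref{thm:interp} to these measures, as in Example \ref{ex:measures}, with $I_k=[\ell_k,2\ell_k]$. Each time we use only the indices $k$ left by the previous application. We obtain operators $S_\zeta$ with $\pb(S_\zeta)\le M_0$, vectors $v_\zeta,w_\zeta$ of norm at most $C$, and a set $\cK_j$ of exactly $2^j$ indices $k\ge j$, such that for all $\zeta$
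\begin{equation}\label{eq:block}
\bigl|\langle S_\zeta^sv_\zeta,w_\zeta\rangle-\hat\al_{k,\zeta}(s)\bigr|\le2^{-j}\qquad(k\in\cK_j,\ \ell_k\le s\le2\ell_k).
\end{equation}
Put $B_j=2\max_{k\in\cK_j}\ell_k$ and $f_j=\max_{k\in\cK_j}\card F_k$.

Having done this for all $j$, choose $\gamma_j>0$ and define $\delta_j$ so that
\begin{equation}\label{eq:gamma}
\gamma_j(2+2^{f_j})\le2^{-j},\qquad\gamma_{j+1}\le\frac{\gamma_j}{4B_j},\qquad\delta_j=\frac{\gamma_j}{2^jB_j}.
\end{equation}
Next choose inductively positive multiples $q_j$ of $2^j$, and put $D_j=q_jB_j$, $D_0=0$ and $\kappa_j=\gamma_jq_j$. We take $q_j$ so large that
\begin{equation}\label{eq:q}
q_j>D_{j-1},\quad \kappa_j\ge j\Bigl(1+\sum_{i<j}\kappa_i\Bigr),\quad q_j\ge\delta_{j+1}^{-4},\quad
\omega_N\ge\frac2{\delta_{j+1}}\ \text{ for }N\ge\frac{\delta_{j+1}q_j}2 .
\end{equation}

For $n=q_js+u$ with $s\in\NN_0$ and $0\le u<q_j$ define
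\begin{align*}
\rho_j(n)&=\one[s=0]+2^{-j}\sum_{k\in\cK_j}\ell_k^{-1}\,\one[s<2\ell_k],\\
\Delta_j(n)&=2^{-j}\sum_{k\in\cK_j}\ell_k^{-1}\,\one[\ell_k\le s<2\ell_k]\,\bigl(R_{k,\theta(u)}(s)-1\bigr),
\end{align*}
where $\theta(u)_t=\zeta^u$ for $t\in J_\zeta$. The function $\rho_j$ is non-increasing, $\rho_j\le2$ and $\sum_n\rho_j(n)=3q_j$. The function $\Delta_j$ is supported in $[q_j,D_j)$ and satisfies $-\rho_j\le\Delta_j\le2^{f_j}$. By \eqref{eq:R3}, $\sum_n|\Delta_j(n)|\le3q_j$. Moreover,
\begin{equation}\label{eq:flat}
\Bigl|\sum_{n<L}\Delta_j(n)\la^n\Bigr|\le6\cdot2^{-j}q_j\qquad(L\in\NN,\ \la\in\TT).
\end{equation}
Indeed, for fixed $u$ the variable $s$ runs through an initial segment of $\NN_0$. The intervals $[\ell_k,2\ell_k)$ are disjoint, so at most one of them is cut, and it contributes at most $3\cdot2^{-j}$ by \eqref{eq:R3}. The complete ones contribute at most $2^{-j}\sum_kW_k(\la^{q_j})\le3\cdot2^{-j}$ by \eqref{eq:R1} and \eqref{eq:W}.

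\medskip
\noindent{\bf Step 2. The operator.}
Write $q=q_j$. On the direct sum of $q$ copies of the space of $S_\zeta$ put
$$
\tilde S_\zeta(h_0,\dots,h_{q-1})=(S_\zeta h_{q-1},h_0,\dots,h_{q-2}),\qquad\tilde v_\zeta=q^{-1/2}(v_\zeta,\dots,v_\zeta),
$$
and define $\tilde w_\zeta$ in the same way. Then $\pb(\tilde S_\zeta)\le M_0$, and both $\|\tilde S_\zeta\tilde v_\zeta-\tilde v_\zeta\|$ and $\|\tilde S_\zeta^*\tilde w_\zeta-\tilde w_\zeta\|$ are at most $(M_0+1)Cq^{-1/2}$. Let
$$
T_j=\bigoplus_\zeta\zeta\tilde S_\zeta,\qquad x_j=C^{-1}2^{-j/2}(\tilde v_\zeta)_\zeta,\qquad y_j=C^{-1}2^{-j/2}(\tilde w_\zeta)_\zeta .
$$
For a fixed polynomial $p$ we have $p(\zeta\tilde S_\zeta)\tilde v_\zeta=p(\zeta)\tilde v_\zeta+O(q^{-1/2})$ uniformly in $\zeta$. Hence
$$
\|p(T_j)x_j\|^2\le2^{-j}\sum_\zeta|p(\zeta)|^2+o(1)\to\int|p|^2d\mu_0\qquad(j\to\infty),
$$
and the same holds for $p(T_j)^*y_j$. So $(T_j,x_j,y_j)$ is dominated by $\mu_0$. Apply Theorem \ref{thm:interp} with $I_j=[q_j,D_j)$ and multiply the resulting vector $x$ by $C^2$. We get an operator $T$ with $\pb(T)\le M$ and without unimodular eigenvalues, a coefficient $\ph(n)=\langle T^nx,y\rangle$, and an infinite set $\cJ$ such that $\ph(n)-C^2\langle T_j^nx_j,y_j\rangle\to0$ uniformly on $[q_j,D_j)$ as $j\to\infty$ in $\cJ$.

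Let $n=qs+u$ with $0\le u<q$. Since $\zeta^q=1$, we have
$$
C^2\langle T_j^nx_j,y_j\rangle=2^{-j}\sum_\zeta\zeta^u\Bigl(\Bigl(1-\frac uq\Bigr)\langle S_\zeta^sv_\zeta,w_\zeta\rangle+\frac uq\langle S_\zeta^{s+1}v_\zeta,w_\zeta\rangle\Bigr).
$$
For $k\in\cK_j$ let $\beta_{j,k}=2^{-j}\sum_\zeta\al_{k,\zeta}$, which is a probability measure on $F_k$. By \eqref{eq:block},
$$
\ph(qs+u)=\int\theta(u)_t\,t^s\Bigl(1-\frac uq+\frac uq\,t\Bigr)d\beta_{j,k}(t)+o(1)
$$
as $j\to\infty$ in $\cJ$, uniformly in $u$, $k\in\cK_j$ and $s\in[\ell_k,2\ell_k)$. The expression in brackets has real part greater than $1/2$. So \eqref{eq:R2} and \eqref{eq:R3} give
$$
\RRe\av_{\ell_k\le s<2\ell_k}\bigl(R_{k,\theta(u)}(s)-1\bigr)\ph(qs+u)\ge\frac14-o(1).
$$
Averaging over $k\in\cK_j$ and summing over $u$, we obtain
\begin{equation}\label{eq:corr}
\RRe\sum_n\Delta_j(n)\ph(n)\ge\Bigl(\frac14-o(1)\Bigr)q_j\qquad(j\to\infty,\ j\in\cJ).
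\end{equation}

\medskip
\noindent{\bf Step 3. The sequences.}
Put
$$
\rho=\sum_{j\in\NN}\gamma_j\rho_j,\qquad\Delta=\sum_{j\in\cJ}\gamma_j\Delta_j,\qquad\Sigma_L=\sum_{0\le n<L}\rho(n).
$$
By \eqref{eq:gamma}, both $\rho$ and $\rho+\Delta$ take values between $0$ and $1$, and $\rho\ge\delta_j$ on $[0,D_j)$. In view of \eqref{eq:q},
\begin{equation}\label{eq:Sigma}
\Sigma_L\ge\sum_{i:\,q_i\le L}\kappa_i,\qquad\text{and}\qquad\Sigma_L\ge\delta_jL\ge L^{3/4}\quad(D_{j-1}<L\le D_j,\ j\ge2).
\end{equation}
Let $P_L(z)=\Sigma_L^{-1}\sum_{0\le n<L}\rho(n)z^n$. Since $\rho$ is non-increasing, summation by parts shows that $P_L$ is a convex combination of the Ces\`aro polynomials $N^{-1}\sum_{n=0}^{N-1}z^n$. Since $\Sigma_L\to\infty$, the weight of each fixed one tends to $0$. So $P_L$ inherits the convergence properties of the Ces\`aro means.

Form random sets $\cA,\cA'\subset\NN$ by including each $n$ independently, with probability $\rho(n)+\Delta(n)$ and $\rho(n)$, respectively. Fix realizations for which the conclusion of Lemma \ref{lem:random} holds with $d_N=N$ and our $\ph$, and let $(a_n)$ and $(a_n')$ be their increasing enumerations. Put
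$$
\Phi_L(z)=\frac1{\Sigma_L}\sum_{n\in\cA,\,n<L}z^n,\qquad\Phi_L'(z)=\frac1{\Sigma_L}\sum_{n\in\cA',\,n<L}z^n .
$$
By Lemma \ref{lem:random}, \eqref{eq:flat} and \eqref{eq:Sigma},
\begin{gather}
\|\Phi_L'-P_L\|_\infty=O(L^{-1/5}),\label{eq:close1}\\
\e_L:=\|\Phi_L-P_L\|_\infty\le O(L^{-1/5})+\frac6{\Sigma_L}\sum_{j:\,q_j\le L}2^{-j}\kappa_j\to0.\label{eq:close2}
\end{gather}
In particular, $\Phi_L(1)\to1$ and $\Phi'_L(1)\to1$, so both sets are infinite. The polynomials $\Phi_L/\Phi_L(1)$ run, with repetitions, through the averages $\aveN z^{a_n}$, and similarly for $\Phi'_L$. Therefore it suffices to study $\Phi_L$ and $\Phi'_L$.

Let $N$ be large, $L=a_N+1$ and $D_{j-1}<L\le D_j$. Then $N\ge\Sigma_L/2\ge\delta_jL/2\ge\delta_jq_{j-1}/2$. By \eqref{eq:q}, $a_N\le2N/\delta_j\le N\omega_N$.

\medskip
\noindent{\bf Step 4. Proof of (i)--(iv).}

(i) This follows from \eqref{eq:close2}, since $P_L\to0$ uniformly on compact subsets of $\TT\setminus\{1\}$.
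\smallskip

(ii) Since $1$ is not an eigenvalue of $T$, we have $P_L(T)x\to0$. So, by Lemma \ref{lem:random},
$$
\langle\Phi_L(T)x,y\rangle=\frac1{\Sigma_L}\sum_{n<L}\Delta(n)\ph(n)+o(1).
$$
Let $j\to\infty$ in $\cJ$. We have $\sum_{n<q_j}|\Delta(n)|\le3\sum_{i<j}\kappa_i=o(\kappa_j)$ and $\Sigma_{q_j}\ge\kappa_j$. Hence $\langle\Phi_{q_j}(T)x,y\rangle\to0$. On the other hand, $\sum_{i>j}\gamma_i\le\gamma_j/(2B_j)$ by \eqref{eq:gamma}, and so
$$
\Sigma_{D_j}\le3\sum_{i\le j}\kappa_i+2D_j\sum_{i>j}\gamma_i\le(4+o(1))\kappa_j .
$$
Together with \eqref{eq:corr}, this gives $\RRe\langle\Phi_{D_j}(T)x,y\rangle\ge\frac1{16}-o(1)$. Thus the averages do not converge weakly.
\smallskip

(iii) Let $L=a_N+1$. The set $\cA'$ has $N+o(N)$ elements below $L$. So $\aveN z^{a_n}$ and $\aveN z^{a_n'}$ are both within $o(1)$ of $P_L$, uniformly on $\TT$, by \eqref{eq:close1} and \eqref{eq:close2}.

Peller's inequality \cite{Pe} states that $\|p(S)\|\le c\,\pb(S)^2\log(2+\deg p)\|p\|_\infty$ for all polynomials $p$ and all power bounded Hilbert space operators $S$, with an absolute constant $c$. So $\|\Phi_L'(S)-P_L(S)\|\to0$ by \eqref{eq:close1}, while $P_L(S)$ converges strongly to the mean ergodic projection.
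\smallskip

(iv) We may assume that $p<\infty$ and $f\ge0$. Let $Uf=f\circ\tau$ and let $f^*$ be the limit of the Birkhoff averages, so that $P_L(U)f\to f^*$ almost everywhere. The operators $\Phi_L(U)-P_L(U)$ have norm at most $\e_L$ on $L^2$ by von Neumann's inequality, and are uniformly bounded on $L^1$ and $L^\infty$. By interpolation their norm on $L^p$ is $O(\e_L^\vartheta)$ for some $0<\vartheta\le1$.

Fix $c>1$ and let $L_i$ be the least $L$ with $\Sigma_L\ge c^i$. Then $L_i\ge c^i$ and $c^i\le\Sigma_{L_i}\le c^i+1$. By \eqref{eq:close2} and \eqref{eq:Sigma},
$$
\sum_i\e_{L_i}^\vartheta\le O(1)+6\sum_j2^{-j\vartheta}\sum_{i:\,\Sigma_{L_i}\ge\kappa_j}\Bigl(\frac{\kappa_j}{\Sigma_{L_i}}\Bigr)^\vartheta<\infty,
$$
since the inner sums are bounded uniformly in $j$. Hence $\Phi_{L_i}(U)f\to f^*$ almost everywhere. As $\Sigma_L\Phi_L(U)f$ is non-decreasing in $L$, almost everywhere all limit points of $\Phi_L(U)f$ lie between $c^{-1}f^*$ and $cf^*$. It remains to let $c\to1$ along a sequence.
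\end{proof}

Every coefficient of a power bounded Hilbert space operator is a completely bounded Fourier multiplier of the Hardy space $H^1$, see \cite[\S1]{P1}. Lebow's result \cite{Le} implies that such a coefficient need not be a Fourier--Stieltjes transform. We obtain the following stronger statement.

\begin{corollary}\label{cor:eberlein}
For every $M>1$ there are a Hilbert space operator $T$ with $\pb(T)\le M$ and vectors $x,y$ such that
$$
\inf_\mu\ \sup_{n\ge0}\bigl|\langle T^nx,y\rangle-\hat\mu(n)\bigr|>0,
$$
where $\mu$ runs through the complex measures on $\TT$. Moreover, for no $c>0$ and $0<\vartheta\le1$ does the inequality $\|p(T)\|\le c\,\|p\|_\infty^\vartheta\bigl(\sum|c_n|\bigr)^{1-\vartheta}$ hold for all polynomials $p=\sum c_nz^n$.
\end{corollary}

\begin{proof}
Take $T,x,y$ and the sequences from Theorem \ref{thm:main} and its proof. By (i) and dominated convergence, $\aveN\hat\mu(a_n)$ converges for every $\mu$. This property is preserved under uniform limits, and it fails for $\langle T^nx,y\rangle$. The inequality, applied to $p=\aveN(z^{a_n}-z^{a_n'})$, would contradict (ii) and (iii).
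\end{proof}

\section{Examples: slow perturbations of given sequences}\label{sec:examples}

Counterexamples can be found very close to any sequence of subexponential growth whose gaps tend to infinity.

\begin{theorem}[Unbounded perturbations]\label{thm:pert}
Let $(b_n)$ be a strictly increasing sequence of positive integers with $b_{n+1}-b_n\to\infty$ and $\log b_n=o(n)$. Let $M>1$ and $0\le\omega_n\to\infty$. Then there are integers $0\le h_n\le\omega_n$ such that $a_n=b_n+h_n$ is a strictly increasing ergodic sequence, and a Hilbert space operator $T$ with $\pb(T)\le M$ and without unimodular eigenvalues, such that $\aveN T^{a_n}$ does not converge in the weak operator topology.
\end{theorem}

\begin{proof}
Let $g_n=\min\{[\omega_n]+1,\,b_{n+1}-b_n\}$, where $[\cdot]$ is the integer part, and let $C_n=[b_n,b_n+g_n)$. These intervals are disjoint and $g_n\to\infty$. Choose $N_k\in\NN$ with $N_{k+1}>k^2N_k$ and with $g_n\ge\ell_k$ for all $n>N_k$. Apply Theorem \ref{thm:interp} to the measures $\al_k$ of Proposition \ref{prop:riesz} and to $I_k=[b_{N_k},b_{kN_k+1}]$. We obtain $T$, a coefficient $\ph(i)=\langle T^ix,y\rangle$ and an infinite set $\cK$ along which $\max_{I_k}|\ph-\hat\al_k|\to0$.

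Call $n$ \emph{$k$-active} if $k\in\cK$ and $N_k<n\le kN_k$. Let $R_k$ be the Riesz product with all $\theta_t=1$. Choose $a_n\in C_n$ independently at random, with probabilities proportional to $R_k$ if $n$ is $k$-active, and uniformly if $n$ is not active. For $k$-active $n$ and any function $\psi$,
$$
\EE\,\psi(a_n)=\frac{\av_{C_n}\psi+\av_{C_n}(R_k-1)\psi}{\av_{C_n}R_k},\qquad\Bigl|\av_{C_n}R_k-1\Bigr|\le2^{-k}.
$$

Let $\la\in\TT\setminus\{1\}$. Then $\av_{i\in C_n}\la^i\to0$, and $W_k(\la)\to0$ by \eqref{eq:W}. So $\EE\la^{a_n}\to0$ by \eqref{eq:R1}. Next, by the mean ergodic theorem,
$$
\Bigl|\av_{C_n}\ph\Bigr|\le M\|y\|\,\Bigl\|\frac1{g_n}\sum_{h=0}^{g_n-1}T^hx\Bigr\|\to0 .
$$
Hence $\EE\ph(a_n)\to0$ along the non-active $n$. By \eqref{eq:R2} and \eqref{eq:R3}, $\EE\ph(a_n)\to1/2$ along the active $n$.

Now use Lemma \ref{lem:random} with $Z_n=z^{a_n}$ and $d_N=b_{N+1}$, for which the error is $o(N)$. Almost surely $(a_n)$ is ergodic, and $\aveN\ph(a_n)$ tends to $1/2$ along $N=kN_k$ and to $0$ along $N=k^2N_k$, $k\in\cK$.
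\end{proof}

\begin{example}
Let $b_n=n^2$ or, more generally, $b_n=[n^c]$ with $c>1$. If $(h_n)$ is a bounded sequence of integers, then $\aveN T^{b_n+h_n}\to0$ strongly for every power bounded Hilbert space operator $T$ without unimodular eigenvalues, by \cite[Thm.~3.5]{EM}. By Theorem \ref{thm:pert}, this becomes false if boundedness is replaced by $|h_n|\le\omega_n$ for any given $\omega_n\to\infty$, even if one assumes in addition that $(b_n+h_n)$ is good for all contractions.
\end{example}

\end{document}
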